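\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hd}{\dot{\mathrm H}^1(\R^d)}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{\mathsf D}
\newcommand{\m}{\mathsf m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\isd}[1]{\int_{\Sph^d}#1\,d\mu}
\newcommand{\ird}[1]{\int_{\R^d}#1\,dx}

\title[A short proof of sharp Sobolev stability]{A short proof of the stability of the Sobolev inequality with optimal dimensional dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolbeault, Esteban, Figalli, Frank and Loss showed that the deficit in the Sobolev inequality on $\R^d$ is at least $\beta/d$ times the squared gradient distance to the optimizers, with $\beta>0$ explicit and independent of $d$. We give a short, self-contained proof of this theorem, with $\beta=10^{-10}$. The local estimate comes from one truncation and H\"older's inequality, and covers all dimensions at once. The global estimate follows from it by polarization across a moving hyperplane.
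\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main result}

Let $d\ge3$ and $q=2d/(d-2)$, and let $\Hd$ be the space of real-valued $f\in\mathrm L^q(\R^d)$ with $\nabla f\in\mathrm L^2(\R^d)$. The sharp Sobolev inequality of Aubin~\cite{Aubin} and Talenti~\cite{Talenti} is
\begin{equation}\label{eq:sobolev}
\|\nabla f\|_2^2\ge S_d\,\|f\|_q^2\quad\forall\,f\in\Hd\,,\qquad S_d=\tfrac14\,d\,(d-2)\,|\Sph^d|^{2/d}\,.
\end{equation}
Its optimizers form the set $\mathcal M=\{c\,g_{a,b}:a>0,\ b\in\R^d,\ c\in\R\}$, where
\[
g_{a,b}(x)=a^{-\frac{d-2}2}\,g_*\Big(\frac{x-b}a\Big)\,,\qquad g_*(x)=|\Sph^d|^{-\frac1q}\,\Big(\frac2{1+|x|^2}\Big)^{\frac{d-2}2}.
\]
These functions satisfy $\|g_{a,b}\|_q=1$ and $-\Delta g_{a,b}=S_d\,g_{a,b}^{q-1}$.

Answering a question of Brezis and Lieb~\cite{BL}, Bianchi and Egnell~\cite{BE} proved that the difference of the two sides of~\eqref{eq:sobolev} controls the squared distance from $f$ to $\mathcal M$ in $\Hd$. Their argument has two parts:
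\begin{itemize}
\item[(i)] a \emph{local} estimate near $\mathcal M$, based on a Taylor expansion and a spectral gap;
\item[(ii)] a \emph{local-to-global} step, based on concentration-compactness.
\end{itemize}
The second part gives no value for the constant, and the first works in a neighborhood that shrinks rapidly as $d$ grows. Dolbeault, Esteban, Figalli, Frank and Loss~\cite{DEFFL} removed both defects and obtained a constant $\beta/d$, with an explicit $\beta>0$ independent of $d$. Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $\beta=10^{-10}$. For every $d\ge3$ and every $f\in\Hd$,
\[
\|\nabla f\|_2^2-S_d\,\|f\|_q^2\ge\frac\beta d\,\inf_{g\in\mathcal M}\|\nabla f-\nabla g\|_2^2\,.
\]
\end{theorem}

The order $1/d$ cannot be improved, since the best constant is at most $4/(d+4)$; see~\cite{BE,CFW}, and~\cite{Koenig} for the strict inequality.

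\subsection*{Some references}

In~\cite{DEFFL} the perturbation of an optimizer is cut into three pieces according to its size. The middle piece is handled by $\mathrm L^4$ bounds for spherical harmonics, and the dimensions $d\le5$ are treated separately. The local-to-global step implements an idea of Christ~\cite{Christ}, which is to deform $f$ without increasing its deficit until it reaches the edge of the local region. The deformation combines the competing symmetries of Carlen and Loss~\cite{CL} with an infinite chain of Brock's continuous Steiner symmetrizations~\cite{Brock}, along which the gradient norm may jump.

This scheme has since been carried to other inequalities. Chen, Lu and Tang~\cite{CLT1,CLT2} treated fractional Sobolev and Hardy--Littlewood--Sobolev inequalities. With Wang~\cite{CLTW} they treated the Heisenberg group, using the CR Yamabe flow as the deformation. For Caffarelli--Kohn--Nirenberg inequalities, Li and Wei~\cite{LW} use three pieces locally, and a deformation whose endpoint is identified by a rigidity theorem for critical points. Zhou and Zou~\cite{ZZ} obtain the order $1/d$ in $\dot{\mathrm W}^{1,p}$ for every $p>1$. They also use three pieces in high dimensions. Their global step joins polarizations by continuous paths, and combines this with a quantitative estimate for radial functions proved by mass transport.

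The closest works to this one are~\cite{DEFFL} and~\cite{ZZ}. From~\cite{DEFFL} we take the division into three steps (local, global, sign-changing), the idea of truncating the perturbation on the sphere, and the treatment of sign changes. Paths of polarizations are used for stability in~\cite{ZZ}; for polarization and its link with continuous symmetrization see~\cite{BS,Solynin}. Maximizing an integral over a compact class that is closed under polarization is a device going back to Baernstein and Taylor~\cite{BT}. Playing a Euclidean rearrangement against the rotations of the sphere is the idea of~\cite{CL}.

\subsection*{Comments}

Besides~\eqref{eq:sobolev}, the proof uses only the stereographic projection, the first three eigenvalues of the Laplacian on $\Sph^d$, Rellich's theorem and the basic calculus of Sobolev functions. No result of the stability papers quoted above is used. Compactness serves only to produce maximizers, and no constant depends on it. We have chosen the numerical parameters for ease of checking, and $\beta$ is not optimized.

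In~\cite[Section~4]{DEFFL} a stability estimate for the Gaussian logarithmic Sobolev inequality is derived by letting $d\to\infty$. That derivation does not depend on how Theorem~\ref{thm:main} is proved, and we do not repeat it.

\subsection*{Strategy of the proof and outline}

Section~\ref{sec:local} contains the local estimate. On the sphere we write a nonnegative function as a multiple of $1+r$ and cut $r$ at a single height. The spectral gap applies to the lower piece. To the upper piece we apply the inequalities of Sobolev and H\"older, which gain a factor $(55\,\|r\|_q)^{-\theta}$, where $\theta=q-2=4/(d-2)$. This factor tends to $1$ as $d\to\infty$, but it exceeds $1+6\,\theta$ once $\|r\|_q$ is below an absolute constant. All the errors are of order $\theta$, so this one gain pays for them, including the loss of orthogonality caused by the cut. This is why we need no middle piece.

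Section~\ref{sec:global} contains the passage to the global estimate. Polarization across the hyperplane $\{x_1=t\}$ preserves the deficit, depends continuously on $t$, and tends to the identity as $t\to\infty$. If the edge of the local region could not be reached without increasing the deficit, a certain compact class of functions outside that region would therefore be closed under polarization. An extremal element of this class is then invariant under all reflections of the sphere. So it is an optimizer, which is absurd. No flow, no convergence theorem for iterated symmetrizations and no estimate for radial functions is needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local stability for nonnegative functions}\label{sec:local}

Throughout the paper,
\[
\theta:=q-2=\frac4{d-2}\in(0,4]\,.
\]
We normalize the energy, the deficit and the distance by setting
\[
\E(f):=S_d^{-1}\,\|\nabla f\|_2^2\,,\qquad\D(f):=\E(f)-\|f\|_q^2\,,\qquad\dist(f)^2:=\inf_{g\in\mathcal M}\E(f-g)\,.
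\]
Thus~\eqref{eq:sobolev} says that $\D\ge0$, and Theorem~\ref{thm:main} says that $\D\ge\frac\beta d\,\dist^2$.

\subsection{The sphere and the overlap with the optimizers}

Let $\mu$ be the uniform probability measure on $\Sph^d\subset\R^{d+1}$. The inverse stereographic projection
\[
\omega(x)=\Big(\frac{2\,x}{1+|x|^2}\,,\,\frac{1-|x|^2}{1+|x|^2}\Big)
\]
maps the measure $g_*^q\,dx$ to $\mu$. It is classical (see, e.g.,~\cite{Frank}) that the formula $u(\omega(x))=f(x)/g_*(x)$ identifies $f\in\Hd$ with $u\in\mathrm H^1(\Sph^d)$, and that
\[
\|f\|_q^q=\isd{|u|^q}\,,\qquad\E(f)=\isd{\Big(u^2+\frac\theta d\,|\nabla u|^2\Big)}\,.
\]
We use the notation $\|\cdot\|_q$, $\E$ and $\D$ for functions on either space.

A direct computation shows that $g_{a,b}$ corresponds to
\[
G_\xi(\omega)=\bigg(\frac{\sqrt{1-|\xi|^2}}{1-\xi\cdot\omega}\bigg)^{\frac{d-2}2},\qquad\xi=\frac{(2\,b,\,1-a^2-|b|^2)}{1+a^2+|b|^2}\,,
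\]
and that $\xi$ runs through the open unit ball of $\R^{d+1}$. For $f\ge0$ we define the \emph{overlap}
\begin{equation}\label{eq:overlap}
\m(f):=\sup_{a>0,\;b\in\R^d}\ird{f\,g_{a,b}^{q-1}}=\sup_{|\xi|<1}\isd{u\,G_\xi^{q-1}}\,.
\end{equation}
The quantities $\|\cdot\|_q$, $\E$ and $\m$ are invariant under $f\mapsto a^{(d-2)/2}f(a\,\cdot+\,b)$, and under $u\mapsto u\circ R$ for $R\in\mathrm O(d+1)$. The next lemma is standard.

\begin{lemma}\label{lem:overlap}
Let $f,h\in\Hd$ be nonnegative.
\begin{itemize}
\item[(a)] $\m(f)\le\|f\|_q$ and $|\m(f)-\m(h)|\le\|f-h\|_q$.
\item[(b)] $\dist(f)^2=\D(f)+\|f\|_q^2-\m(f)^2$.
\item[(c)] If $f\ne0$, then after a translation and a dilation of $f$ we have $\isd u=\m(f)$ and $\isd{\omega\,u}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is H\"older's inequality. The equation for $g_{a,b}$ gives
\[
\E(f-c\,g_{a,b})=\E(f)-2\,c\ird{f\,g_{a,b}^{q-1}}+c^2\,,
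\]
and (b) follows by minimizing over $c$, $a$ and $b$.

The first integral in~\eqref{eq:overlap} is positive and continuous in $(a,b)$, and it tends to $0$ as $a+a^{-1}+|b|\to\infty$. The last fact is clear for bounded $f$ with compact support, and follows in general by H\"older's inequality. So the supremum is attained. After a translation and a dilation it is attained at $g_*$, that is, at $\xi=0$. There the second integral in~\eqref{eq:overlap} equals $\isd u$, and its gradient in $\xi$, which must vanish, equals $\frac{d+2}2\isd{\omega\,u}$.
\end{proof}

\subsection{A stability result for functions with large overlap}

By Lemma~\ref{lem:overlap}(b), we have to bound $\|f\|_q^2-\m(f)^2$ in terms of $\D(f)$. In this section we do so when the first quantity is small.

\begin{theorem}\label{thm:local}
Let $\delta=10^{-9}$. If $0\le f\in\Hd$ satisfies $\|f\|_q=1$ and $1-\m(f)^2\le\delta$, then
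\[
\D(f)\ge\frac2{5\,d}\,\big(1-\m(f)^2\big)\,.
\]
\end{theorem}

\subsection{Cutting the perturbation once}

The following estimate is the core of the local analysis.

\begin{proposition}\label{prop:cut}
Let $r\in\mathrm H^1(\Sph^d)$ satisfy $r\ge-1$, $\isd r=0$, $\isd{\omega\,r}=0$ and $55\,\|r\|_q\le e^{-6}$. Then
\[
\E(r)\ge\Big(1+\frac2{5\,d}\Big)\big(\|1+r\|_q^2-1\big)\,.
\]
\end{proposition}

\begin{proof}
Put $\gamma=1/54$ and
\[
r_1:=\min\{r,\gamma\}\,,\qquad r_2:=(r-\gamma)_+\,,\qquad w:=(1+r_+)^\theta\ge1\,.
\]
Then $r=r_1+r_2$ and $|\nabla r|^2=|\nabla r_1|^2+|\nabla r_2|^2$. We compare both sides of the claimed inequality with $\isd{w\,r^2}$.

\medskip\noindent\emph{Step 1. The $\mathrm L^q$ norm.}
Since $(1+t)^\theta\le w$ for $t$ between $0$ and $r$, Taylor's formula gives $(1+r)^q\le1+q\,r+\frac12\,q\,(q-1)\,w\,r^2$. We integrate, and use $\isd r=0$ and $(1+x)^{2/q}\le1+\frac2q\,x$, to get
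\begin{equation}\label{eq:taylor}
\|1+r\|_q^2-1\le(1+\theta)\isd{w\,r^2}\,.
\end{equation}

\medskip\noindent\emph{Step 2. The lower piece.}
Let $P$ be the orthogonal projection in $\mathrm L^2(\mu)$ onto the span of $1,\omega_1,\dots,\omega_{d+1}$. These functions span the eigenspaces of $-\Delta_{\Sph^d}$ for the eigenvalues $0$ and $d$, and the next eigenvalue is $2\,(d+1)$. Since $Pr=0$, we have $Pr_1=-Pr_2$. Hence
\begin{equation}\label{eq:lower}
\frac1d\isd{|\nabla r_1|^2}\ge2\isd{\big(r_1^2-(Pr_1)^2\big)}\ge2\isd{\big(r_1^2-r_2^2\big)}\,.
\end{equation}

\medskip\noindent\emph{Step 3. The upper piece.}
Where $r_2\ne0$ we have $r>\gamma$, so $1+r\le55\,r$. H\"older's inequality with exponents $q/\theta$ and $q/2$ then gives
\[
\isd{w\,r_2^2}\le\big(55\,\|r\|_q\big)^\theta\,\|r_2\|_q^2\le e^{-6\,\theta}\,\|r_2\|_q^2\,.
\]
By the Sobolev inequality and $e^{6\,\theta}\ge1+6\,\theta$,
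\begin{equation}\label{eq:upper}
\E(r_2)\ge(1+6\,\theta)\isd{w\,r_2^2}\,.
\end{equation}

\medskip\noindent\emph{Step 4. Adding up.}
We insert~\eqref{eq:lower} and~\eqref{eq:upper} into the identity
\[
\E(r)=\isd{\big(r^2-r_2^2\big)}+\frac\theta d\isd{|\nabla r_1|^2}+\E(r_2)\,.
\]
Since $w\ge1$, we obtain
\[
\E(r)\ge\isd{\big(Q+(1+4\,\theta)\,w\,r_2^2\big)}\,,\qquad\text{where}\quad Q:=r^2-r_2^2+2\,\theta\,r_1^2\ge0\,.
\]
Where $r\ge0$ we have $Q=r_1\,\big((1+2\,\theta)\,r_1+2\,r_2\big)\le9\,\gamma\,r$, because $\theta\le4$. So $r_+\,Q\le r^2/6$ everywhere. Bernoulli's inequality $1/w\ge1-\theta\,r_+$ now yields $Q\ge w\,(Q-\theta\,r^2/6)$. Therefore
\[
Q+(1+4\,\theta)\,w\,r_2^2\ge w\,\Big(r^2+\theta\,\big(2\,r_1^2+4\,r_2^2-\tfrac16\,r^2\big)\Big)\ge\big(1+\tfrac76\,\theta\big)\,w\,r^2\,,
\]
where the last step uses $2\,r_1^2+4\,r_2^2-\frac43\,r^2=\frac23\,(r_1-2\,r_2)^2\ge0$. Thus
\[
\E(r)\ge\big(1+\tfrac76\,\theta\big)\isd{w\,r^2}\,.
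\]
Together with~\eqref{eq:taylor} this proves the proposition, since
\[
\frac{1+\frac76\,\theta}{1+\theta}=1+\frac2{3\,(d+2)}\ge1+\frac2{5\,d}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Write $m=\m(f)$. We may assume that $\D(f)\le1-m^2$, since otherwise there is nothing to prove. By Lemma~\ref{lem:overlap}(c), we may also assume that $u=m\,(1+r)$ with $r\ge-1$, $\isd r=0$ and $\isd{\omega\,r}=0$. Then $\E(u)=m^2\,\big(1+\E(r)\big)$ and $\|u\|_q=1$, so
\begin{equation}\label{eq:translate}
m^2\,\E(r)=\D(f)+1-m^2\,,\qquad m^2\,\big(\|1+r\|_q^2-1\big)=1-m^2\,.
\end{equation}
In particular,
\[
\|r\|_q^2\le\E(r)\le\frac{2\,\delta}{1-\delta}<\big(4.5\cdot10^{-5}\big)^2\,.
\]
Since $55\cdot4.5\cdot10^{-5}=0.002475<e^{-6}$, Proposition~\ref{prop:cut} applies. We multiply its conclusion by $m^2$ and use~\eqref{eq:translate} to obtain the theorem.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
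\section{From local to global stability}\label{sec:global}

We first remove the smallness assumption in Theorem~\ref{thm:local}, and then the sign condition.

\subsection{Nonnegative functions with small overlap}

The overlap can be raised to any prescribed level below $1$ at no cost in deficit.

\begin{theorem}\label{thm:raise}
Let $0<\lambda<1$ and $M<\infty$. Suppose that $f\in\Hd$ satisfies $0\le f\le M\,g_*$, $\|f\|_q=1$ and $\m(f)\le\lambda$. Then there is a nonnegative $h\in\Hd$ with
\[
\|h\|_q=1\,,\qquad\E(h)\le\E(f)\,,\qquad\m(h)=\lambda\,.
\]
\end{theorem}

\subsubsection{Polarization}

For $t\ge0$, let $H_t=\{x\in\R^d:x_1<t\}$ and let $\sigma_t$ be the reflection in $\partial H_t$. The \emph{polarization} of a function $h$ is
\[
h^t:=\max\{h,h\circ\sigma_t\}\quad\text{on }H_t\,,\qquad h^t:=\min\{h,h\circ\sigma_t\}\quad\text{on }\R^d\setminus H_t\,.
\]
Equivalently,
\begin{equation}\label{eq:phi}
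h^t=h+\varphi_t-\varphi_t\circ\sigma_t\,,\qquad\text{where}\quad\varphi_t:=\mathbf 1_{H_t}\,(h\circ\sigma_t-h)_+\,.
\end{equation}
The following properties are well known (see, e.g.,~\cite{BS}). We include the proofs.

\begin{lemma}\label{lem:pol}
Let $h\in\Hd$ satisfy $0\le h\le M\,g_*$.
\begin{itemize}
\item[(a)] For all $t\ge0$ we have $h^t\in\Hd$, $\|h^t\|_q=\|h\|_q$, $\E(h^t)=\E(h)$ and $0\le h^t\le M\,g_*$.
\item[(b)] The map $t\mapsto h^t$ is continuous from $[0,\infty)$ to $\mathrm L^q(\R^d)$, and $\|h^t-h\|_q\to0$ as $t\to\infty$.
\item[(c)] If $\ird{h^t\,g_*^{q-1}}\le\ird{h\,g_*^{q-1}}$ for all $t>0$, then $h\circ\sigma_0\le h$ a.e.\ in $H_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in H_t$ we have $|\sigma_t x|^2-|x|^2=4\,t\,(t-x_1)$. So $g_*\circ\sigma_t\le g_*$ on $H_t$, with strict inequality if $t>0$.

(a) The function $h\circ\sigma_t-h$ has zero trace on $\partial H_t$, so $\varphi_t$ and $h^t$ belong to $\Hd$. We have $h^t=h\circ\sigma_t$ on the $\sigma_t$-invariant set $\{\varphi_t+\varphi_t\circ\sigma_t>0\}$, and $h^t=h$ on its complement. The corresponding gradients agree a.e.\ on these sets, so both norms are preserved. Finally, $h^t\le M\max\{g_*,g_*\circ\sigma_t\}=M\,g_*$ on $H_t$, and $h^t\le h$ elsewhere.

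(b) Translations act continuously on $\mathrm L^q(\R^d)$. Hence $\varphi_t$ and $\varphi_t\circ\sigma_t$ depend continuously on $t$ in $\mathrm L^q(\R^d)$. Since $h\ge0$, we have $0\le\varphi_t\le\mathbf 1_{H_t}\,h\circ\sigma_t$, and so $\|\varphi_t\|_q^q\le\int_{\{x_1>t\}}h^q\,dx\to0$ as $t\to\infty$. Now use~\eqref{eq:phi}.

(c) By~\eqref{eq:phi},
\[
\ird{(h^t-h)\,g_*^{q-1}}=\int_{H_t}\varphi_t\,\big(g_*^{q-1}-g_*^{q-1}\circ\sigma_t\big)\,dx\,.
\]
The assumption therefore forces $\varphi_t=0$ for all $t>0$. By continuity, $\varphi_0=0$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:raise}}

Consider the class
\[
\mathcal K:=\big\{h\in\Hd\,:\,0\le h\le M\,g_*\,,\ \|h\|_q=1\,,\ \E(h)\le\E(f)\,,\ \m(h)\le\lambda\big\}\,,
\]
which contains $f$. By Rellich's theorem, every sequence in $\mathcal K$ has a subsequence that converges weakly in $\Hd$ and almost everywhere. By dominated convergence it also converges in $\mathrm L^q(\R^d)$, and its limit lies in $\mathcal K$ by Lemma~\ref{lem:overlap}(a) and the weak lower semicontinuity of $\E$. So $\mathcal K$ is compact in $\mathrm L^q(\R^d)$.

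Suppose that the theorem fails, so that $\m<\lambda$ on $\mathcal K$. Let $h\in\mathcal K$. The function $t\mapsto\m(h^t)$ is continuous and tends to $\m(h)<\lambda$ as $t\to\infty$, by Lemmas~\ref{lem:overlap}(a) and~\ref{lem:pol}(b). It never takes the value $\lambda$, since $h^t$ would then belong to $\mathcal K$ by Lemma~\ref{lem:pol}(a). Hence it stays below $\lambda$, and
\begin{equation}\label{eq:closed}
h^t\in\mathcal K\quad\text{for all }h\in\mathcal K\text{ and all }t\ge0\,.
\end{equation}

By compactness, $\ird{h\,g_*^{q-1}}$ attains its maximum on $\mathcal K$. By~\eqref{eq:closed} and Lemma~\ref{lem:pol}(c), every maximizer $h$ satisfies $h\circ\sigma_0\le h$ a.e.\ in $H_0$.

We now pass to the sphere, writing $v$ for the function that corresponds to $h$ and $R_e$ for the reflection in the hyperplane $e^\perp\subset\R^{d+1}$. The last inequality becomes
\begin{equation}\label{eq:reflect}
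v\circ R_e\le v\quad\text{a.e.\ in }\{\omega\cdot e<0\}
\end{equation}
with $e=(1,0,\dots,0)$. On the sphere, the pointwise constraint in $\mathcal K$ reads $0\le v\le M$, and the maximized integral is $\isd v$. So the set of maximizers is invariant under $\mathrm O(d+1)$. It follows that every maximizer satisfies~\eqref{eq:reflect} for \emph{every} unit vector $e$. Using both $e$ and $-e$, we find $v\circ R_e=v$ a.e. Since reflections generate $\mathrm O(d+1)$, the function $v$ is constant. Thus $h=g_*$ and $\m(h)=1>\lambda$, a contradiction.\qed

\subsection{Sign-changing functions}

The next inequality is a variant of the concavity argument in~\cite[Section~3.2]{DEFFL}. We write $f=f_+-f_-$ with $f_\pm=\max\{\pm f,0\}$.

\begin{lemma}\label{lem:sign}
If $f\in\Hd$ and $\|f_-\|_q\le\|f_+\|_q$, then $\D(f)\ge\D(f_+)+\frac2d\,\E(f_-)$.
\end{lemma}

\begin{proof}
We may assume that $f\ne0$. By the concavity of $x\mapsto x^{2/q}$ and the Sobolev inequality,
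\[
\|f\|_q^2\le\|f_+\|_q^2+\tfrac2q\,\|f_+\|_q^{2-q}\,\|f_-\|_q^q\le\|f_+\|_q^2+\tfrac2q\,\|f_-\|_q^2\le\|f_+\|_q^2+\tfrac2q\,\E(f_-)\,.
\]
Subtract this from $\E(f)=\E(f_+)+\E(f_-)$ and note that $1-\frac2q=\frac2d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\delta=10^{-9}$. We first show that
\begin{equation}\label{eq:positive}
\D(f)\ge\frac{2\,\delta}{5\,d}\,\big(\|f\|_q^2-\m(f)^2\big)\quad\text{for all }0\le f\in\Hd\,.
\end{equation}
Both sides are homogeneous of degree two and continuous in $\Hd$, and $\min\{u,M\}\to u$ in $\mathrm H^1(\Sph^d)$ as $M\to\infty$. So we may assume that $\|f\|_q=1$ and that $f\le M\,g_*$ for some $M$. If $1-\m(f)^2\le\delta$, then~\eqref{eq:positive} follows from Theorem~\ref{thm:local}. Otherwise, let $h$ be given by Theorem~\ref{thm:raise} with $\lambda=\sqrt{1-\delta}$. Theorem~\ref{thm:local} applies to $h$ and gives
\[
\D(f)\ge\D(h)\ge\frac{2\,\delta}{5\,d}\ge\frac{2\,\delta}{5\,d}\,\big(1-\m(f)^2\big)\,.
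\]
This proves~\eqref{eq:positive}. By Lemma~\ref{lem:overlap}(b), every nonnegative $f\in\Hd$ therefore satisfies
\[
\dist(f)^2\le\Big(1+\frac{5\,d}{2\,\delta}\Big)\,\D(f)\le\frac{3\,d}\delta\,\D(f)\,.
\]

Now let $f\in\Hd$ be arbitrary. Replacing $f$ by $-f$ if needed, we may assume that $\|f_-\|_q\le\|f_+\|_q$. The triangle inequality, the last bound applied to $f_+$, and Lemma~\ref{lem:sign} give
\[
\dist(f)^2\le2\,\dist(f_+)^2+2\,\E(f_-)\le\frac{6\,d}\delta\,\Big(\D(f_+)+\frac2d\,\E(f_-)\Big)\le\frac{6\,d}\delta\,\D(f)\,.
\]
Since $\delta/6>10^{-10}$, the theorem follows after multiplication by $S_d$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
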